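# Density of Potentials with a Riesz Basis of Root Functions for Dirac Systems with Arbitrary Regular Boundary Conditions

Claude

*Autonomous unpublished manuscript*

> We consider the $n\times n$ Dirac operator with arbitrary regular boundary conditions. Potentials whose root functions form a Riesz basis without parentheses are shown to be dense in $L_p$ for $1\le p<2$. Unless the conditions are strongly regular, a generic potential admits no basis of root functions. The bound $p<2$ is sharp for every $n\ge3$ and can be dropped for $n=2$.

Let $n=n_++n_-$ with $n_\pm\ge1$, and put $J=\operatorname{diag}(I_{n_+},-I_{n_-})$, $\Pi_\pm=(I\pm J)/2$. In $\mathbb H=L_2((0,\pi);\mathbb C^n)$ consider the problem
$$
B\mathbf y'+V\mathbf y=\lambda\mathbf y,\qquad C\mathbf y(0)+D\mathbf y(\pi)=0,\qquad
B=-iJ,\quad V=\begin{pmatrix}0&P(x)\\Q(x)&0\end{pmatrix}.\tag{1}
$$
A matrix is called *even* if it commutes with $J$ and *odd* if it anticommutes with $J$. Let $\mathcal L_p$ be the space of odd complex matrix functions with entries in $L_p(0,\pi)$. We assume that $V\in\mathcal L_1$ and write the equation as
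$$
\mathbf y'=(i\lambda J+W)\mathbf y,\qquad W=-iJV.
$$
Either $V$ or $W$ will be called the potential. Let $E(x,\lambda)$ be the fundamental matrix with $E(0,\lambda)=I$, and put
$$
M(\lambda)=E(\pi,\lambda),\qquad M_0(\lambda)=e^{i\pi\lambda J},\qquad z=e^{i\pi\lambda}.
$$

The boundary conditions are *regular* if $C\Pi_++D\Pi_-$ and $C\Pi_-+D\Pi_+$ are invertible. Such conditions can be normalized to
$$
C=\Pi_+-S\Pi_-,\qquad D=\Pi_--S\Pi_+,\qquad \det S\ne0.\tag{2}
$$
The eigenvalues, with algebraic multiplicities, are the zeros of
$$
\Delta(\lambda)=z^{n_-}\det(C+DM(\lambda)).
$$
Since $C+DM_0=(I-zS)(\Pi_++z^{-1}\Pi_-)$, for $V=0$ this function equals $\chi(z):=\det(I-zS)$. The conditions are *strongly regular* if all eigenvalues of $S$ are simple. A matrix is *cyclic* if each of its eigenvalues has geometric multiplicity one.

Denote by $\Psi$ the set of potentials for which $\mathbb H$ has a Riesz basis consisting of root functions of (1). Denote by $\Psi_0$ the set of bounded potentials whose spectrum coincides outside some disk, multiplicities included, with the spectrum for $V=0$.

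Under regular conditions the root functions are complete and form a Riesz basis with parentheses. Under strongly regular conditions $\Psi=\mathcal L_1$. For $n=2$ these basis results are due to Djakov and Mityagin [2] when $V\in\mathcal L_2$, and to Savchuk and Shkalikov [3] and Lunyov and Malamud [4] when $V\in\mathcal L_1$. For general $n$ see [5].

The removal of parentheses has been studied mainly for $n=2$. Criteria for the periodic and antiperiodic problems are given in [6], and divergent expansions are constructed in [7]. Makin [1] treated all regular but not strongly regular conditions for $n=2$. When $S$ is not scalar, he proved that $V\in\Psi$ exactly if the spectrum is asymptotically multiple. When $S$ is scalar (periodic-type conditions), he proved that $\Psi$ and its complement are both dense in $\mathcal L_1$. We remove the restrictions on $n$ and on the type of the conditions from this density theorem and strengthen both of its conclusions.

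**Theorem 1.** *Let $n_\pm\ge1$ be arbitrary and let the boundary conditions be regular.*

*(a) The set $\Psi_0$ is contained in $\Psi$ and is dense in $\mathcal L_p$ for $1\le p<2$.*

*(b) Suppose that the conditions are not strongly regular and $1\le p<\infty$. Then for all $V$ in a dense $G_\delta$ subset of $\mathcal L_p$, no system of root functions is a Schauder basis of $\mathbb H$.*

To my knowledge, (a) is new even for $n=2$. Part (b) is proved in Theorem 2 for all Dirac-type systems. Theorems 3 and 4 show that the density of $\Psi$ extends in general neither to $p\ge2$ nor to Dirac-type systems.

The idea of prescribing all large eigenvalues by an inverse function argument comes from proofs of the density of finite-gap potentials; see [7, 8]. Here the differential of $V\mapsto\Delta$ can be degenerate, and it can even vanish at $V=0$. We therefore first give the potential a singularity at $\pi/2$ that preserves the eigenvalue asymptotics and removes the degeneracy.

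We begin with some standard facts. In every horizontal strip,
$$
E(x,\lambda)=e^{i\lambda Jx}+o(1)\qquad(\lambda\to\infty)\tag{3}
$$
uniformly in $x$. Surround the distinct zeros of $\chi(e^{i\pi\lambda})$ by disjoint circles $\gamma_\nu$ of a fixed small radius. Apart from finitely many exceptions, the eigenvalues lie inside these circles, and their number inside $\gamma_\nu$ equals the multiplicity of its center. Their distance from the center tends to zero [5]. We call the eigenvalues inside $\gamma_\nu$ a *cluster*.

The determinant $\det(C+DM)$ is a linear combination of minors of $M$. Gronwall's inequality for the exterior powers of $E$ (cf. [5]) therefore gives
$$
|\Delta(\lambda)|\le c\max(1,|z|^n).\tag{4}
$$
By variation of constants, the Riesz projection for a contour $\gamma$ has the kernel
$$
\frac1{2\pi}\oint_\gamma E(x,\lambda)\mathcal F(\lambda)E(t,\lambda)^{-1}J\,d\lambda,\qquad \mathcal F=(C+DM)^{-1}DM.\tag{5}
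$$

For $V\in\mathcal L_2$, successive approximations give
$$
E(x,\lambda)=e^{i\lambda Jx}\Bigl(I+\int_0^xe^{-2i\lambda J\xi}\bigl(W(\xi)+K(x,\xi)\bigr)d\xi\Bigr),\qquad K=\sum_{k\ge2}K_k.\tag{6}
$$
Here $K_k$ is the integral of $W(x_k)\cdots W(x_1)\,dx_1\cdots dx_{k-1}$ over the set
$$
0<x_1<\dots<x_k<x,\qquad x_k-x_{k-1}+\dots\pm x_1=\xi .
$$
The Cauchy–Schwarz inequality in $x_{k-1}$ yields $|K_k|\le\|W\|_2^2\|W\|_1^{k-2}/(k-2)!$. Approximating $W$ by continuous functions, we see that $K_k(\pi,\cdot)$ extends continuously to $[0,\pi]$. For $k\ge3$ it vanishes at both ends, while $K_2(\pi,\xi)=\int_0^{\pi-\xi}W(x+\xi)W(x)\,dx$. Thus $W\mapsto K(\pi,\cdot)$ is a holomorphic map from $\mathcal L_2$ to $C[0,\pi]$, and
$$
K(\pi,0)=\int_0^\pi V^2dx,\qquad K(\pi,\pi)=0.\tag{7}
$$

The following lemma is a matrix version of [1, Theorem 1].

**Lemma 1.** *(a) If $V\in\mathcal L_2$ and all but finitely many clusters consist of one point, then $V\in\Psi$.*

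*(b) If $S$ is cyclic and $V\in\Psi$, then all but finitely many clusters consist of one point.*

Proof. (a) Let $P_\nu$ be the projection for $\gamma_\nu$. By (3), $\mathcal F$ is uniformly bounded on the distant circles. By (6) and its analogue for $E^{-1}$, the functions $\int g^*E\,dx$ and $\int E^{-1}Jf\,dt$ lie in the Paley–Wiener space, with norms $O(\|g\|)$ and $O(\|f\|)$. The Plancherel–Pólya inequality and (5) give
$$
\sum_\nu|\langle P_\nu f,g\rangle|\le c\|f\|\|g\|,
$$
where the sum is over the distant circles. By completeness, the ranges of these $P_\nu$ and the finitely many remaining root subspaces form an unconditional basis of subspaces. Under our assumption we may take all of them to be root subspaces. The union of their orthonormal bases is a Riesz basis [9, Ch. VI].

(b) At the centers, $C+DM_0$ takes finitely many values, each with a one-dimensional kernel. By (3), the angle between any two eigenfunctions of one cluster therefore tends to zero. In a Riesz basis of root functions, different root subspaces are spanned by disjoint parts of the basis, so the angles between them are bounded below. The lemma is proved.

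Put
$$
h=\pi/2,\qquad \zeta=e^{ih\lambda},\qquad Z=e^{ih\lambda J},\qquad \varepsilon=1/\lambda .
$$
Let $\mathcal E^r(a,b)$ be the space of transforms $\hat u(\lambda)=\int u(t)e^{i\lambda t}dt$ of elements of the Sobolev space $H^r(\mathbb R)$ supported in $[a,b]$. Its squared norm is $\int_{\mathbb R}|\hat u|^2(1+\lambda^2)^rd\lambda$. By the Paley–Wiener–Schwartz theorem, it consists of the entire functions of finite norm that satisfy a bound $c(1+|\lambda|)^k\max(|e^{ia\lambda}|,|e^{ib\lambda}|)$. We use three standard properties.

- The transforms of $C_0^\infty(a,b)$ are dense, and the embedding $\mathcal E^{r'}\subset\mathcal E^r$ is compact for $r'>r$.
- Multiplication by a polynomial of degree $k$ maps $\mathcal E^{r+k}$ isomorphically onto a closed subspace of codimension $k$ in $\mathcal E^r$.
- For an integer $r\ge0$, the map $(g_j)\mapsto\zeta\sum_{j=0}^{n-1}z^jg_j$ is an isomorphism of $\mathcal E^r(-h,h)^n$ onto a closed subspace of finite codimension in $\mathcal E^r(0,n\pi)$.

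**Lemma 2.** *Let $\omega$ be a polynomial of degree $m\ge1$ with $\omega(0)\ne0$. Let $\mathcal Z_\omega$ be the span of the entire functions of the form $\omega(z)(\lambda-\mu)^{-j}$, $j\ge1$. The inverse transforms of its elements are dense in $L_p(0,m\pi)$ for $p<\infty$. In particular, $\mathcal Z_\omega$ is dense in $\mathcal E^r(0,m\pi)$ for $r\le0$.*

Proof. The indicated functions are transforms of piecewise exponential polynomials on $(0,m\pi)$. These are uniformly bounded, since replacing $\mu$ by $\mu+2$ multiplies them by $e^{-2it}$. For $u\in C_0^\infty(0,m\pi)$, the quotient $\hat u/\omega(z)$ tends to zero at infinity away from the zeros of the denominator. It is therefore the sum of its principal parts, whose coefficients decrease rapidly. Multiplying by $\omega(z)$ and inverting the transform, we obtain a uniformly convergent series for $u$. The lemma is proved.

Call a bounded operator *almost surjective* if its range is closed and has finite codimension. This property survives compact perturbations and restriction to closed subspaces of finite codimension.

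**Lemma 3.** *Let $\Phi$ be a holomorphic map from a Banach manifold to a Banach space $\mathcal Y$, with $d\Phi(x_0)$ almost surjective. Let $\mathcal D$ be a dense linear subspace of $\mathcal Y$. Then every neighborhood of $x_0$ meets $\Phi^{-1}(\mathcal D)$.*

Proof. By density, the range of $d\Phi(x_0)$ has a finite-dimensional complement $\mathcal D_0\subset\mathcal D$. The induced map to $\mathcal Y/\mathcal D_0$ has a surjective differential, so it is open at $x_0$ by the Lyusternik–Graves theorem. The image of every neighborhood thus meets the dense set $\mathcal D/\mathcal D_0$. The lemma is proved.

We now choose the scattering matrix $\Sigma$ of the singularity at $\pi/2$. For an $n\times n$ matrix $\Sigma$ and odd matrices $X_1,X_2$, put
$$
A=S\Sigma,\qquad U_1=\Pi_++\Pi_-\Sigma,\qquad U_2=\Pi_-+\Pi_+\Sigma,
$$
$$
\ell_\Sigma(X_1,X_2)=\operatorname{tr}\bigl[\operatorname{adj}(I-zA)\,(DX_2U_2-CX_1U_1)\bigr],
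$$
where adj denotes the adjugate matrix. Thus $\ell_\Sigma$ is a linear map into the space $\mathcal P$ of polynomials in $z$ of degree less than $n$.

**Lemma 4.** *There is a matrix function $\Sigma(\varepsilon)$, holomorphic near $0$, such that $\Sigma(0)=I$,*
$$
\det(I-zA)=\chi(z),\qquad \det U_1=\det U_2,\tag{8}
$$
*and $\ell_{\Sigma(\varepsilon)}$ is surjective for all small $\varepsilon\ne0$.*

Proof. Suppose that $A$ is cyclic and $\ell_\Sigma$ is not surjective. Take a nonzero functional on $\mathcal P$ that annihilates the range, and apply it to the entries of $\operatorname{adj}(I-zA)$. The result $F$ is a polynomial in $A$. It is nonzero, because the coefficient of $z^j$ in the adjugate is a monic polynomial of degree $j$ in $A$. The annihilation condition says that $U_1FC$ and $U_2FD$ are even. By (2), the off-diagonal blocks of these two matrices are, up to sign, those of $FS$ and $\Sigma F$. Hence
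$$
0\ne F\in\mathbb C[A],\qquad FS\ \text{ and }\ \Sigma F\ \text{ are even}.\tag{9}
$$

Let $n=2$, and write $e_{jk}$ for the matrix units. Take $\Sigma=I$ if $S$ is not diagonal, and $\Sigma=I+\varepsilon e_{12}$ otherwise. Then (8) holds, and $A$ is not diagonal for $\varepsilon\neq0$. In both cases one condition in (9) forces $F$ to be diagonal, hence scalar. The other condition then forces $F=0$. So $\ell_\Sigma$ is surjective.

Let $n\ge3$. The algebraic set $\mathcal V$ defined by the $n+1$ equations (8) contains $I$, and each of its components has dimension at least $n^2-n-1$. Let $\mathcal V'\subset\mathcal V$ be the algebraic subset where $\ell_\Sigma$ is not surjective. We claim that
$$
\dim\mathcal V'\le n^2-n-2.\tag{10}
$$
Given (10), the point $I$ lies in the closure of $\mathcal V\setminus\mathcal V'$, and the curve selection lemma provides $\Sigma(\varepsilon)$.

To prove (10), we use $A$ as the variable and count three families of matrices with the characteristic polynomial of $S$.

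(i) *Noncyclic matrices.* They form finitely many similarity classes. Their centralizers have dimension at least $n+2$, so the classes have dimension at most $n^2-n-2$.

(ii) *Cyclic matrices having nonzero invariant subspaces $R_1,R_2$ that are $J$-invariant and satisfy $\dim R_1+\dim R_2=n$.* Write $A=gA_0g^{-1}$ with $A_0$ fixed. The matrix $A_0$ has finitely many invariant subspaces, and its $n$-dimensional centralizer preserves each of them. It therefore suffices to show that the $J$-invariant pairs have codimension at least two in each $GL_n$-orbit of pairs $(R_1,R_2)$.

Suppose that $2\le\dim R_1\le n-2$. The $J$-invariant subspaces with $\dim\Pi_\pm R_1=r_\pm$ have codimension
$$
r_+(n_--r_-)+r_-(n_+-r_+)
$$
in the Grassmannian. This number is at least $n-\dim R_1$ if both $r_\pm$ are positive, and at least $\dim R_1$ otherwise.

In the remaining case the pair consists of a line and a hyperplane. Nonincident pairs form an orbit of dimension $2n-2$, and the $J$-invariant ones have dimension at most $2\max n_\pm-2\le2n-4$. Incident pairs form an orbit of dimension $2n-3$. The $J$-invariant ones form families of dimension $2n_\pm-3$ or $n-2$, which is at most $2n-5$.

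(iii) *Matrices $(XS^{-1})^{-2}$ with $X$ even and $(\det X)^2=\det S$.* This family has dimension at most $n_+^2+n_-^2-1\le(n-1)^2\le n^2-n-2$.

These families cover $\mathcal V'$. Indeed, let $A$ be cyclic and let (9) hold. If $F$ is singular, the subspaces $\operatorname{Ran}F=\operatorname{Ran}FS$ and $\ker F=\ker\Sigma F$ put $A$ in (ii). If $F$ is invertible, consider the even matrix $AF^2=(FS)(\Sigma F)$. If it is not scalar, let $\mu$ be one of its eigenvalues. The range and kernel of $AF^2-\mu I$ then put $A$ in (ii). If it is scalar, rescale $F$ so that $AF^2=I$. Then $A$ belongs to (iii) with $X=FS$. The lemma is proved.

Fix an integer $s\ge2$. Let $\mathcal G$ be the group of even matrix polynomials $N(\varepsilon)$, taken modulo $\varepsilon^{2s}$, with $N(0)=I$ and $\det N=1$. Let $T(\varepsilon)$ be holomorphic near $0$, with $T(0)=I$ and $\det T=1$. Let $\Theta$ be the Taylor polynomial of $T^{-1}$ of degree $2s-1$. The next lemma uses the classical Riccati expansion; cf. [10].

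**Lemma 5.** *There are odd matrices $w_0,\dots,w_{s-1}$, equal to zero if $T=I$, with the following property. Let $\mathcal W_T$ be the affine space of odd $W\in H^s(0,h)$ such that $W^{(j)}(0)=0$ and $W^{(j)}(h)=w_j$ for $j<s$. Let $\rho$ be the odd part of $\Theta E(h,\lambda)$. Then, for real $\lambda\to\infty$ and uniformly on bounded subsets of $\mathcal W_T$,*
$$
\Theta E(h,\lambda)=ZN_T(W)+\rho+O(\varepsilon^{2s}),\tag{11}
$$
$$
\rho=\varepsilon^s\int_0^he^{i\lambda J(h-2x)}(2iJ)^{-s}W^{(s)}(x)\,dx+O(\varepsilon^{s+1}),\tag{12}
$$
*where $N_T:\mathcal W_T\to\mathcal G$ is holomorphic. If $W=0$ on $[0,\delta]$ and $w\in C_0^\infty(0,\delta)$ is odd, then*
$$
N_T(W+w)=N_T(W)N_I(w).\tag{13}
$$

Proof. Define the odd matrix $G=\sum_{j=1}^sG_j\varepsilon^j$ by
$$
2iJG_1=-W,\qquad 2iJG_{j+1}=G_j'+\sum_{k+l=j}G_kWG_l .
$$
Then $G_j$ equals $-(2iJ)^{-j}W^{(j-1)}$ plus a polynomial in lower derivatives without constant term. Moreover,
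$$
2i\lambda JG+W-GWG-G'=\varepsilon^s\Omega ,
$$
where $\Omega$ is a polynomial in $\varepsilon$ whose coefficients are odd $L_2$ matrix functions. Its constant term differs from $(2iJ)^{-s}W^{(s)}$ by an element of $H^1$.

Put $\Omega_1=(I-G^2)^{-1}\Omega$ and $\Xi=WG-\varepsilon^sG\Omega_1$. These matrices are odd and even, respectively. The substitution $\mathbf y=(I+G)\mathbf u$ gives
$$
\mathbf u'=(i\lambda J+\Xi+\varepsilon^s\Omega_1)\mathbf u .
$$
Let $Y'=\Xi Y$, $Y(0)=I$. The matrix $Y$ is even, holomorphic in $\varepsilon$, and equal to $I+O(\varepsilon)$. Since $G$ vanishes at $x=0$, one step of successive approximations yields
$$
E(h,\lambda)=(I+G(h))ZY(h)\Bigl(I+\varepsilon^s\int_0^he^{-2i\lambda Jx}Y^{-1}\Omega_1Y\,dx+O(\varepsilon^{2s})\Bigr).\tag{14}
$$
The integral is an odd matrix.

Let $T_e$ and $T_o$ be the even and odd parts of $T$. The form of the $G_j$ allows us to choose the $w_j$ successively so that $G(h)=T_oT_e^{-1}+O(\varepsilon^{s+1})$. The odd part of $T^{-1}(I+G(h))$ is then $O(\varepsilon^{s+1})$. Denote its even part by $Y_*$, and put $N_T(W)=Y_*Y(h)$ modulo $\varepsilon^{2s}$.

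Multiplying (14) by $\Theta$ and separating even and odd parts gives (11) and (12). Here the $H^1$ term of $\Omega$ is integrated by parts once. Take determinants in (11). The term linear in $\rho$ is the trace of an odd matrix, and $\det E(h,\lambda)=\det Z$. Hence $\det N_T=1$ modulo $\varepsilon^{2s}$.

The coefficients of $N_T$ are continuous polynomials in $W$. Finally, $\Xi$ depends locally on $W$ and vanishes on every interval where $W=0$. This gives (13). The lemma is proved.

The assumption $p<2$ enters only through the next lemma.

**Lemma 6.** *Let $1\le p<2$, $0<\delta<h$, $\eta>0$ and $N_0\in\mathcal G$. There is a holomorphic map $N\mapsto w_N$ from $\mathcal G$ to a finite-dimensional space of odd matrix functions in $C_0^\infty(0,\delta)$ such that $N_I(w_N)=N$ and $\|w_{N_0}\|_p<\eta$.*

Proof. Rank-one projections affinely span the matrices of trace one. Hence the even traceless matrices have a basis $X_1,\dots,X_d$ consisting of conjugates of $X=e_{11}-e_{nn}$ by even matrices. Solving order by order in $\varepsilon$, we write each $N\in\mathcal G$ uniquely as $\prod_l\exp(a_lX_l)$. The $a_l$ are polynomials modulo $\varepsilon^{2s}$ without constant term, and they depend polynomially on $N$.

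Conjugating $w$ by a constant even matrix conjugates $N_I(w)$. In view of (13), it suffices to realize $\exp(aX)$ on an arbitrary given subinterval.

Take $w=\tau\varphi e_{1n}+\psi e_{n1}$ with $\varphi,\psi\in C_0^\infty$ and $\tau\in\mathbb C$. Then $N_I(w)=\exp(\alpha(\tau)X)$, where $\alpha(\tau)=\int\Xi_{11}dx$ modulo $\varepsilon^{2s}$. This is a polynomial in $\tau$ of degree at most some $k=k(s)$. It does not change when $w$ is translated. On the other hand,
$$
(Z^{-1}E(h,\lambda))_{11}=1+\tau\iint_{t<x}\varphi(x)\psi(t)e^{-2i\lambda(x-t)}dt\,dx+O(\tau^2).
$$
We integrate by parts in $t$ and compare Taylor coefficients in $\tau$ with (11). This gives
$$
\alpha(0)=0,\qquad\alpha'(0)=\sum_{m=0}^{2s-2}(-1)^m\Bigl(\frac{\varepsilon}{2i}\Bigr)^{m+1}\int\varphi\,\psi^{(m)}dx .\tag{15}
$$
By Newton's identities, there are $\tau_1,\dots,\tau_k$ with $\sum\tau_i=1$ and $\sum\tau_i^j=0$ for $2\le j\le k$. A sum of disjoint translates of the corresponding $k$ potentials has $N_I=\exp(\alpha'(0)X)$.

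Fix a nonzero $\psi_0\in C_0^\infty(0,1)$. Its derivatives are linearly independent, so there are $\varphi_m\in C_0^\infty(0,1)$ with $\int\varphi_m\psi_0^{(l)}=\delta_{ml}$ for $0\le l,m\le2s-2$. Put
$$
\psi(x)=\mu^{1/2}\psi_0(\mu x),\qquad\varphi(x)=\sum_m c_m\mu^{1/2-m}\varphi_m(\mu x).
$$
Then $\int\varphi\psi^{(m)}=c_m$, so (15) equals any prescribed $a$, with the $c_m$ linear in $a$. As $\mu\to\infty$, the supports shrink, and for fixed $a$ the $L_p$ norms are $O(\mu^{1/2-1/p})$. It remains to fix $\mu$ sufficiently large. The lemma is proved.

Proof of Theorem 1(a). The inclusion $\Psi_0\subset\Psi$ follows from Lemma 1(a).

Take $\Sigma(\varepsilon)$ from Lemma 4, and put $T=U_2U_1^{-1}$ and $\ell=\ell_\Sigma/\det U_1$. By (8), $\det T=1$. Some $n\times n$ minor of the matrix of $\ell$ is not identically zero. Let $\kappa\ge0$ be its order of vanishing at $\varepsilon=0$, and take $s=\kappa+2$.

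Identify a potential $W$ with the pair $W_1(x)=W(x)$, $W_2(x)=W(x+h)$ on $(0,h)$. Every element of $\mathcal L_p$ can be approximated by a pair in $\mathcal W_T\times\mathcal W_I$ whose components vanish near $0$. By Lemma 6 and (13), a further change, arbitrarily small in $\mathcal L_p$, gives a pair $W^*$ satisfying
$$
N_T(W_1)=N_I(W_2)=I.\tag{16}
$$
The same lemma shows that $(N_T,N_I)$ is a submersion at $W^*$. Near $W^*$, equations (16) thus define a submanifold $\mathcal M$ of finite codimension in $\mathcal W_T\times\mathcal W_I$. It suffices to find points of $\Psi_0\cap\mathcal M$ arbitrarily close to $W^*$.

On $\mathcal M$, Lemma 5 gives, for real $\lambda$,
$$
M=(Z+\rho_2)T(Z+\rho_1)+O(\varepsilon^{2s}),\qquad\rho_j=O(\varepsilon^s).
$$
Hence
$$
C+DM=\bigl[C(Z+\rho_1)^{-1}U_1+D(Z+\rho_2)U_2\bigr]U_1^{-1}(Z+\rho_1)+O(\varepsilon^{2s}).
$$
Since $\rho_1$ is odd, we have $(Z+\rho_1)^{-1}=Z^{-1}-\rho_1$ and $\det(Z+\rho_1)=\det Z$, both up to $O(\varepsilon^{2s})$. By (2),
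$$
CZ^{-1}U_1+DZU_2=\zeta^{-1}(I-zA).
$$
Taking determinants and using (8), we obtain
$$
\Delta=\frac{\chi(z)}{\det U_1}+\zeta\,\ell(\rho_1,\rho_2)+O(\varepsilon^{2s}).\tag{17}
$$

We next pass to entire functions. Replace $1/\det U_1$ and $\ell$ by their Taylor polynomials in $\varepsilon$ of degree $2s-1$, and multiply them by $\lambda^{2s}$. This gives polynomials $\beta(\lambda)$ and $\tilde\ell(\lambda)$. Let $\mathcal K^r$ be the space of pairs of odd matrices with entries in $\mathcal E^r(-h,h)$. Put
$$
\mathcal Rf=\zeta\,\tilde\ell(f),\qquad f(W)=\lambda^{2s}(\rho_1,\rho_2),\qquad
g(W)=\lambda^{4s}\Delta-\lambda^{2s}\beta\chi(z)-\mathcal Rf(W).
$$
The functions $f(W)$ and $g(W)$ are entire. By (17), $g(W)=O(\lambda^{2s})$ on the real axis. Together with (4), this shows that
$$
g(W)\in\mathcal E:=\mathcal E^{-2s-1}(0,n\pi).
$$
By (12), $f=f^0+f^1$, where
$$
f^0_j(W)=\lambda^s\int_0^he^{i\lambda J(h-2x)}(2iJ)^{-s}W_j^{(s)}dx,\qquad f^1(W)=O(\lambda^{s-1}).
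$$
Thus $f^0$ takes values in $\mathcal K^{-s}$, and $f^1$ takes values in $\mathcal K^{-s+1/4}$.

The maps $g$ and $f^1$ are locally bounded on $\mathcal M$ in these norms and holomorphic for each fixed $\lambda$. They are therefore holomorphic. The map $f^0$ is affine. Its linear part is almost surjective, since this is true of $d^s/dx^s:H_0^s\to L_2$ and of multiplication by $\lambda^s$ from $\mathcal K^0$ to $\mathcal K^{-s}$.

For entire functions, write $g_1\sim g_2$ if $(g_1-g_2)/\chi(z)$ has finitely many poles. We construct a bounded operator
$$
\mathcal T:\mathcal E\to\mathcal K^{-s+1}\quad\text{such that}\quad\mathcal R\mathcal Tg\sim g\quad\text{for all }g\in\mathcal E.\tag{18}
$$
Since $2s>\kappa$, truncation has not changed the order of the chosen minor. By Cramer's rule, $\tilde\ell$ has a right inverse $c(\lambda)/d(\lambda)$, where $c$ is a matrix polynomial, $d$ is a scalar polynomial, and $\deg d-\deg c\ge2s-\kappa$. Multiplying both by a power of $\lambda$, we may assume that $r:=\deg d-2s-1\ge0$.

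The functions
$$
g=d(\lambda)\,\zeta\sum_{j=0}^{n-1}z^jg_j,\qquad g_j\in\mathcal E^r(-h,h),
$$
form a closed subspace of finite codimension in $\mathcal E$. On this subspace put $\mathcal Tg=c(\lambda)(g_0,\dots,g_{n-1})^{\mathsf T}$. Then $\mathcal R\mathcal Tg=g$, and $\mathcal T$ is bounded into $\mathcal K^{-1-\kappa}=\mathcal K^{-s+1}$. By Lemma 2, the subspace has a complement contained in $\mathcal Z_\chi$. Setting $\mathcal T=0$ on this complement proves (18).

The subspace $\mathcal D=\{f\in\mathcal K^{-s}:\mathcal Rf\sim0\}$ is dense. Indeed, let the entries of $f$ be transforms of functions in $C_0^\infty(-h,h)$. Choose $g_k\in\mathcal Z_\chi$ converging to $\mathcal Rf$ in $\mathcal E$. Then $f-\mathcal T(\mathcal Rf-g_k)$ belongs to $\mathcal D$ and converges to $f$.

Finally, consider
$$
\Phi=f^0+f^1+\mathcal Tg:\ \mathcal M\to\mathcal K^{-s}.
$$
The differentials of the last two terms are compact, so $d\Phi(W^*)$ is almost surjective. By Lemma 3, there are $W\in\mathcal M$ arbitrarily close to $W^*$ with $\Phi(W)\in\mathcal D$. For such $W$,
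$$
\lambda^{4s}\Delta\sim\mathcal Rf(W)+g(W)\sim\mathcal R\Phi(W)\sim0 .
$$
Thus $\Delta$ vanishes at the center of every distant circle $\gamma_\nu$, to at least the order of $\chi(z)$. This accounts for the whole cluster, so $W\in\Psi_0$. Theorem 1(a) is proved.

We now turn to *Dirac-type* systems. These are problems (1) with $B=-i\Lambda^{-1}$, where $\Lambda=\operatorname{diag}(b_1,\dots,b_n)$ and the $b_j$ are real, nonzero and not all equal. The space $\mathcal L_p$ now consists of the $L_p$ matrices with $V_{jk}=0$ whenever $b_j=b_k$.

The definitions of $W,E,M,M_0$ and formulas (3), (5) remain valid with $\Lambda$ in place of $J$. Regularity is defined as before, with $\Pi_\pm$ determined by the signs of the $b_j$. It implies that the zeros of $\det(C+DM_0)$ lie in a horizontal strip. Regular conditions are strongly regular if the large zeros are simple and uniformly separated [5].

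**Lemma 7.** *For each $T\in SL_n(\mathbb C)$ and $\lambda_1\in\mathbb C$ there is a bounded potential with*
$$
M(\lambda)=M_0(\lambda)T+O((\lambda-\lambda_1)^2).
$$
*It can be chosen so that $\|W\|_\infty\to0$ as $T\to I$, uniformly for bounded $\lambda_1$.*

Proof. The units $e_{jk}$ with $b_j\ne b_k$ generate the Lie algebra $sl_n$. By the Chow–Rashevskii theorem, $T$ is a product of matrices $I+\tau e_{jk}$ with such indices. For $T$ near $I$, the number of factors can be kept fixed and all the $\tau$ taken small.

Assign successive subintervals to the factors, beginning with the rightmost factor. On each subinterval put
$$
W=\tau e^{i\lambda_1(b_j-b_k)x}\varphi(x)e_{jk},
$$
where $\varphi$ is a fixed bounded function with $\int\varphi=1$ and $\int x\varphi=0$. This subinterval contributes the factor $I+\tau e_{jk}+O((\lambda-\lambda_1)^2)$ to $M_0^{-1}M$. The lemma is proved.

**Theorem 2.** *Consider a Dirac-type system with regular but not strongly regular conditions, and let $1\le p<\infty$. For all $V$ in a dense $G_\delta$ subset of $\mathcal L_p$, the Riesz projections of the simple eigenvalues are unbounded in norm. For these $V$, no system of root functions is a Schauder basis.*

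Proof. In a basis of root functions, the Riesz projection of a simple eigenvalue is a coordinate projection. Coordinate projections are uniformly bounded, so the second assertion follows from the first.

Let $\mathcal O_m$ be the set of potentials having a simple eigenvalue whose projection has norm greater than $m$. By (5) and Rouché's theorem, this set is open. By Baire's theorem, it suffices to prove that it is dense.

There are $\lambda_0\in\mathbb C$ and real $t_k$, $|t_k|\to\infty$, such that two zeros of $\det(C+DM_0)$, counted with multiplicity, equal $t_k+\lambda_0+o(1)$. Passing to a subsequence, we may assume that $DM_0(t_k)\to D_*$. The pair $(C,D_*)$ is regular. By Hurwitz's theorem, the determinant of $Y=C+D_*M_0$ has a multiple zero at $\lambda_0$.

Put $\mathcal F_0=Y^{-1}D_*M_0$. The block row $(C,\ D_*M_0)$ has rank $n$, and
$$
Y^{-1}(C,\ D_*M_0)=(I-\mathcal F_0,\ \mathcal F_0).
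$$
Hence $\mathcal F_0$ and $Y^{-1}$ have poles of the same order $d\ge1$ at $\lambda_0$, with leading coefficients of the same rank. Let $\Gamma$ be the leading coefficient of $\mathcal F_0$. If $d=1$, then $\operatorname{rank}\Gamma\ge2$, since otherwise $\det Y^{-1}$ would have at most a simple pole.

The matrix $\Gamma$ is not scalar. Indeed, if it is invertible, then $Y(\lambda_0)\Gamma=0$ gives $Y(\lambda_0)=0$. In that case $\mathcal F_0=(I-e^{-i\pi(\lambda-\lambda_0)\Lambda})^{-1}$ and $\Gamma=(i\pi\Lambda)^{-1}$. Consequently, the pairs of vectors $(u,v)$ with $v^{\mathsf T}\Gamma u\ne0$ are dense in the irreducible quadric $v^{\mathsf T}u=0$.

Take such a pair and a point $\lambda_1\neq\lambda_0$ close to $\lambda_0$. Put
$$
\phi=v^{\mathsf T}\mathcal F_0u,\qquad \tau=-1/\phi(\lambda_1),\qquad T=I+\tau uv^{\mathsf T}.
$$
Then $\det T=1$, and $T\to I$ as $\lambda_1\to\lambda_0$. The function $\det(C+D_*M_0T)=(1+\tau\phi)\det Y$ has a simple zero at $\lambda_1$. By the inversion formula for rank-one perturbations, the residue of $(C+D_*M_0T)^{-1}D_*M_0T$ at this point is $-\mathcal F_0uv^{\mathsf T}\mathcal F_0T/\phi'$. As $\lambda_1\to\lambda_0$, its norm equals
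$$
(1+o(1))\,|\lambda_1-\lambda_0|^{1-d}\,\frac{|\Gamma u|\,|v^{\mathsf T}\Gamma|}{d\,|v^{\mathsf T}\Gamma u|}.\tag{19}
$$

This quantity can be made arbitrarily large. For $d\ge2$ this is clear. For $d=1$, let $u_0$ be an eigenvector of $\Gamma$ if $\Gamma$ is invertible, and take $u_0\notin\operatorname{Ran}\Gamma\cup\ker\Gamma$ otherwise. In both cases $\Gamma u_0\ne0$ and $\operatorname{Ran}\Gamma\not\subset\operatorname{span}(u_0,\Gamma u_0)$. Hence some $v_0$ satisfies
$$
v_0^{\mathsf T}u_0=v_0^{\mathsf T}\Gamma u_0=0,\qquad v_0^{\mathsf T}\Gamma\ne0 .
$$
It remains to take $(u,v)$ close to $(u_0,v_0)$.

The simplicity of the zero and the residue there depend only on $M(\lambda_1)$ and $M'(\lambda_1)$. Lemma 7 thus gives an arbitrarily small $W$ for which the problem with conditions $(C,D_*)$ has a simple eigenvalue near $\lambda_0$, with an arbitrarily large residue of $\mathcal F$.

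Given $W^0\in\mathcal L_p$, put
$$
W^k=W^0+e^{it_k\Lambda x}We^{-it_k\Lambda x}.
$$
Then $\|W^k-W^0\|_p=\|W\|_p$. The matrix $e^{-it_k\Lambda x}E(x,t_k+\lambda;W^k)$ is the fundamental matrix for the potential $W+e^{-it_k\Lambda x}W^0e^{it_k\Lambda x}$. The second summand is bounded in $L_1$, and its primitive tends uniformly to zero by the Riemann–Lebesgue lemma. Integration by parts and Gronwall's inequality give
$$
DM(t_k+\lambda;W^k)\to D_*M(\lambda;W)
$$
locally uniformly in $\lambda$.

For large $k$, the original problem with potential $W^k$ therefore has a simple eigenvalue near $t_k+\lambda_1$, with almost the same residue. By (5), the norm of its projection is at least $c$ times the norm of the residue. Here $c>0$ depends only on $\Lambda$ and on bounds for $\|W^k\|_1$ and $|\operatorname{Im}\lambda_1|$. Choosing (19) large enough, we obtain $W^k\in\mathcal O_m$. Theorem 2, and with it Theorem 1(b), is proved.

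We return to the Dirac system and consider $p\ge2$. If $S$ is cyclic and $z_0$ is a multiple zero of $\chi$, then
$$
F_{z_0}=\operatorname{adj}(I-z_0S)
$$
has rank one. It is nilpotent, because $\operatorname{tr}F_{z_0}=-z_0\chi'(z_0)=0$.

**Theorem 3.** *Let $2\le p<\infty$ and let $S$ be cyclic. If none of the matrices $F_{z_0}$ is even, then $\Psi\cap\mathcal L_p$ is dense in $\mathcal L_p$. If some $F_{z_0}$ is even, then every $V\in\Psi\cap\mathcal L_2$ satisfies*
$$
\int_0^\pi\operatorname{tr}\bigl(F_{z_0}V(x)^2\bigr)dx=0,\tag{20}
$$
*and $\Psi\cap\mathcal L_p$ is nowhere dense in $\mathcal L_p$.*

Proof. Suppose that no $F_{z_0}$ is even. Let $\omega$ be the factor of $\chi$ containing exactly its multiple zeros, with their full multiplicities. We may assume that $m=\deg\omega>0$.

We claim that $\ell_I$ is surjective modulo $\omega$. Otherwise (9) holds with $\Sigma=I$, for a functional that also annihilates the multiples of $\omega$. If $Se=e/z_1$ and $z_1$ is a simple zero, then
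$$
\operatorname{adj}(I-zS)e=\frac{\chi(z)}{1-z/z_1}\,e,
$$
so $Fe=0$. Since $F$ and $SF$ are even, $(JS-SJ)F=0$. By induction, all $S^jF$ are even. The ideal generated by $F$ in $\mathbb C[S]$ therefore consists of even matrices that annihilate every such $e$. It contains a minimal ideal, which is spanned by $\operatorname{adj}(I-z_0S)$ for some zero $z_0$ of $\chi$. For a simple zero this matrix does not annihilate the corresponding eigenvector. So $z_0$ is multiple and $F_{z_0}$ is even, a contradiction.

Substitute (6) into $\Delta$. The part of first order in $W$ is computed as in (17), with $\Sigma=I$. We get
$$
\Delta-\chi(z)=\zeta\,\ell_I(\rho_1,\rho_2)+\hat u,\qquad\text{where now}\quad\rho_j=\int_0^he^{i\lambda J(h-2x)}W_j\,dx .
$$
The function $u$ is a linear combination of rescaled translates of entries of $K(\pi,\cdot)$ and of convolutions of at least two compactly supported $L_2$ functions. By (4), it is supported in $[0,n\pi]$. Thus $W\mapsto u$ is holomorphic from $\mathcal L_2$ to $L_\infty(0,n\pi)$. Its differential is Hilbert–Schmidt into $L_2$ and bounded into $L_\infty$, hence compact into $L_p$.

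Write $\Delta-\chi(z)=\zeta\sum_{j<n}z^jg_j$, where the $g_j$ are transforms of functions in $L_p(-h,h)$. Replace each $z^j$ by its remainder modulo $\omega$. The result is the transform of a function $\Phi(W)\in L_p(0,m\pi)$, and $\Delta-\widehat{\Phi(W)}$ is divisible by $\omega(z)$.

By the claim, $d\Phi$ is at every point a surjection plus a compact operator. Lemmas 2 and 3 show that $\widehat{\Phi(W)}\in\mathcal Z_\omega$ for a dense set of potentials. For these potentials $\Delta/\omega(z)$ has finitely many poles, so all distant clusters are single points. Lemma 1(a) proves the first assertion.

Now let $F=F_{z_0}$ be even, and let $V\in\Psi\cap\mathcal L_2$. Let $m\ge2$ be the multiplicity of $z_0=e^{i\pi\lambda_0}$. Put
$$
\lambda_k=\lambda_0+2k,\qquad X=M_0^{-1}M-I,\qquad \eta_k=\max_{|\lambda-\lambda_k|\le1}|X(\lambda)|.
$$
By (6) and the Plancherel–Pólya inequality, $\sum\eta_k^2<\infty$.

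By Lemma 1(b), for large $|k|$ the function $\Delta$ has a zero $\lambda_k+\delta_k$ of order $m$, with $\delta_k\to0$. Near $\lambda_k$, the derivative $\Delta^{(m-1)}$ differs by $O(\eta_k)$ from the corresponding derivative of $\chi(e^{i\pi\lambda})$, which has a simple zero at $\lambda_k$. Hence $\delta_k=O(\eta_k)$ and $\Delta(\lambda_k)=O(\eta_k^2)$.

With $Y=\Pi_++z_0^{-1}\Pi_-$, we have at $\lambda_k$
$$
\Delta=\det(I-z_0S+DM_0XY^{-1}),\qquad FDM_0=-FJY .
$$
Since $F$ commutes with $Y$, it follows that
$$
\Delta(\lambda_k)=-\operatorname{tr}(FJX(\lambda_k))+O(\eta_k^2).
$$
These traces therefore form a summable sequence. The odd term $W$ in (6) does not contribute to them, so they equal $\int_{\mathbb R}v(\xi)e^{-4ik\xi}d\xi$, where
$$
v(\xi)=\pm e^{-2i\lambda_0\xi}\operatorname{tr}\bigl(F\Pi_\pm K(\pi,|\xi|)\bigr)\quad\text{for }0<\pm\xi<\pi,
$$
and $v=0$ elsewhere.

By (7), the only possible discontinuity of $v$ is a jump at $0$, equal to the left side of (20). The $\pi/2$-periodization of $v$ has summable Fourier coefficients, so it cannot have a jump. This proves (20).

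Since $F$ has rank one, exactly one of its diagonal blocks is nonzero. The continuous quadratic form in (20) is therefore not identically zero, and its zero set is closed and nowhere dense. Theorem 3 is proved.

**Corollary.** *For $n=2$ and any regular conditions, $\Psi\cap\mathcal L_p$ is dense in $\mathcal L_p$ for all $1\le p<\infty$. For every $n_\pm$ with $n\ge3$, there are regular conditions for which it is dense if $1\le p<2$ and nowhere dense if $2\le p<\infty$.*

Proof. A nonzero nilpotent $2\times2$ matrix is not diagonal. So Theorems 1 and 3 cover every nonscalar $S$ when $n=2$. For scalar $S$, the proof of [1, Theorem 2] shows that $\Psi$ contains all $C^1$ potentials with $V(0)=0$ and $P(\pi)Q(\pi)\ne0$. These are dense in $\mathcal L_p$. For $n\ge3$, take an even cyclic $S$ with a nontrivial Jordan block. The corollary is proved.

Finally, for Dirac-type systems the density of $\Psi$ can fail even in $\mathcal L_1$.

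**Theorem 4.** *Let $\Lambda=\operatorname{diag}(41,41,39)$, and impose the regular conditions*
$$
\mathbf y(\pi)=A\mathbf y(0),\qquad A=\begin{pmatrix}1&1&0\\0&1&0\\0&0&2\end{pmatrix}.
$$
*Then $\Psi$ is nowhere dense in $\mathcal L_1$.*

Proof. The points $2k/41$ are double eigenvalues for $V=0$. At these points the matrices $M_0-A$ take finitely many values, and all have the same one-dimensional kernel. The argument of Lemma 1(b) shows that for $V\in\Psi$ there is a double eigenvalue $2k/41+o(1)$ for every large $|k|$.

Write $\Lambda=40I+J$ and $M=wM_J$. Here $w=e^{40\pi i\lambda}$, and $M_J$ corresponds to the Dirac system with the same $W$. Consider the following polynomials of degree at most three in $w$:
$$
q(w,\lambda)=\det(wM_J(\lambda)-A),\qquad q_1=40\pi i\,w\,\partial_wq+\partial_\lambda q .
$$
Their coefficients are entire in $\lambda$ and are $O(e^{3\pi|\operatorname{Im}\lambda|})$. Their $6\times6$ Sylvester resultant $R(\lambda;V)$ is therefore $O(e^{18\pi|\operatorname{Im}\lambda|})$. It vanishes at every multiple eigenvalue.

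Let $\nu(t)$ be the number of zeros of $R$ in $|\lambda|\le t$. If $R\not\equiv0$, Jensen's formula gives
$$
\int_1^r\frac{\nu(t)}t\,dt\le36r+O(\log r).
$$
For $V\in\Psi$, however, $\nu(t)\ge41t-O(1)$. Hence $R\equiv0$, and in particular $R(0;V)=0$ on $\Psi$.

The function $V\mapsto R(0;V)$ is holomorphic on $\mathcal L_1$. To see that it is not identically zero, use Lemma 7 to choose a potential with
$$
M_J=e^{i\pi\lambda J}\operatorname{diag}(1,2,1/4)\,A+O(\lambda^2).
$$
Then $q(\cdot,0)$ has the three simple roots $1$, $1/2$, $4$. At the $j$th root, $q_1=i\pi b_jw\,\partial_wq\ne0$. Thus $R(0;V)\ne0$ for this potential, and the zero set of $R(0;\cdot)$ is closed and nowhere dense. Theorem 4 is proved.

Remark. Theorem 1 settles the density question in $\mathcal L_p$, $1\le p<2$, for all regular conditions for the Dirac system. We have not determined exactly when $\Psi$ is dense for $p\ge2$, $n\ge3$ and noncyclic $S$, or for general Dirac-type systems.

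**REFERENCES**

1. A. Makin. On convergence of spectral expansions of Dirac operators with regular boundary conditions. arXiv:1902.02952.
2. P. Djakov, B. Mityagin. Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions. Indiana Univ. Math. J. 2012. V. 61. P. 359–398.
3. A.M. Savchuk, A.A. Shkalikov. The Dirac operator with complex-valued summable potential. Math. Notes. 2014. V. 96. P. 777–810.
4. A.A. Lunyov, M.M. Malamud. On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators. J. Math. Anal. Appl. 2016. V. 441. P. 57–103.
5. A.A. Lunyov, M.M. Malamud. On transformation operators and Riesz basis property of root vectors system for $n\times n$ Dirac type operators. Application to the Timoshenko beam model. arXiv:2112.07248.
6. P. Djakov, B. Mityagin. Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators. J. Funct. Anal. 2012. V. 263. P. 2300–2332.
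7. P. Djakov, B. Mityagin. Instability zones of periodic 1-dimensional Schrödinger and Dirac operators. Russian Math. Surveys. 2006. V. 61. P. 663–766.
8. J. Pöschel. Hill's potentials in weighted Sobolev spaces and their spectral gaps. Math. Ann. 2011. V. 349. P. 433–458.
9. I.Ts. Gohberg, M.G. Krein. Introduction to the Theory of Linear Nonselfadjoint Operators. (Amer. Math. Soc., Providence, RI, 1969).
10. V.A. Marchenko. Sturm–Liouville Operators and Applications. (Birkhäuser, Basel, 1986).
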